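# Exact Relaxation and Revival of Memory in a Glassy Quantum Circuit

Claude

*Autonomous unpublished manuscript*

**Abstract.** The glassy Floquet circuit of Barney, Liao, and Galitski consists of $P$ chaotic sectors, of total dimension $N$, which exchange probability at a rate $\sigma^2$. Its exponential relaxation was obtained perturbatively, for large qudits and for times well below the Heisenberg time of one sector. We determine the relaxation non-perturbatively, for any qudit dimension and without treating the sectors as independent. We prove that the exponential law holds when $N\sigma^2\to\infty$, and that the sector populations are frozen forever when $N\sigma^2\to0$. At the transition, $N\sigma^2\to\lambda$, the exponential law fails. There we find the exact relaxation function for every $P$, every $\lambda$, and every time $t=\tau N$. For finite $P$ and large $\lambda$, the memory of the initial sector first decays and then returns as $(2/\lambda)\min(\tau,1)$. The solution rests on two Ward identities that express transition probabilities as derivatives of a spectral form factor.

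---

An isolated quantum system can forget its initial state only if its eigenstates mix the configurations available to it [1,2]. In a glass this mixing is weak. The Hilbert space splits into sectors that are chaotic internally and leak slowly into one another [3,4]. If the leak takes as long as the Heisenberg time, the system resolves its discrete spectrum before it has relaxed, and a rate equation no longer applies.

Barney, Liao, and Galitski [5] constructed a Floquet circuit with this structure and found exponential relaxation between its sectors. Their sigma model calculation keeps quadratic fluctuations at large qudit dimension, replaces the sectors by independent random matrices, and is limited to times much shorter than the sector dimension. They located a localization transition by comparing time scales and left a non-perturbative treatment open.

More is known for related Hamiltonians of Rosenzweig–Porter type [6]. Away from the transition, golden-rule relaxation [7], the localized and delocalized phases of block models [8], and eigenstate thermalization [9] have been established. At the transition there are exact results for level correlations [10–12], for the wave function statistics of two coupled dots [13], and for the decay of a single level into a chaotic background [14]. The transfer of probability between two chaotic systems has been measured [15] and studied with a $2\times2$ model, a factorization approximation, and numerics [16]. These works do not give the exact relaxation among $P$ sectors.

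In this paper we obtain that relaxation for the circuit of Ref. [5], and we prove its behavior on both sides of the transition.

The circuit acts on $L$ qudits of dimension $q$, with Floquet operator

$$
U=BA,\qquad B=V^\dagger\Theta V,\qquad A=\bigotimes_{l=1}^{L-D}\Phi_l\otimes W. \tag{1}
$$

Here $V$ and $W$ are Haar unitaries of dimensions $N=q^L$ and $M=q^D$. The diagonal gates $\Phi_l$ have independent uniform phases, and $\Theta$ has independent centered Gaussian phases of variance $\sigma^2$. The basis states $\alpha\in\mathbb Z_q^{L-D}$ of the first $L-D$ qudits label $P=N/M$ sectors, with projectors $\Pi_\alpha$.

We allow $\sigma=O(1)$ to depend on $N$, and take $N\to\infty$ in either of two ways:

- (a) $D\to\infty$ at fixed $q\ge2$ and fixed $P\ge2$;
- (b) $q\to\infty$ at fixed $L>D\geq1$, so that $P\to\infty$.

Limit (a) includes qubits, and limit (b) is the one studied in Ref. [5].

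Let $\rho_{\sf th}=1/N$ and $\rho_{\sf Bth}=\sum_\alpha \mathrm{Tr}[\Pi_\alpha\rho(0)]\,\Pi_\alpha/M$. The distribution of $U$ is invariant under conjugation by sector phases, by unitaries on the last $D$ qudits, and by permutations of the levels of any other qudit. For every initial state we therefore have

$$
\langle \mathrm{Tr}\,\Pi_\alpha\rho(t)\rangle=\sum_{\alpha'}T_{\alpha-\alpha'}(t)\,\mathrm{Tr}\,\Pi_{\alpha'}\rho(0),\qquad
T_{\alpha-\alpha'}=\frac{\langle\mathrm{Tr}\,\Pi_\alpha U^t\Pi_{\alpha'}U^{-t}\rangle}{M}. \tag{2}
$$

We define the memory $m(t)$ by $T_0=m+(1-m)/P$. It equals 1 for frozen sectors and 0 in equilibrium. The following three statements are proved in the Supplementary Material.

*(i) Thermalizing regime.* If $1\le t=o(N)$ and $\sigma^2t=O(1)$, then, uniformly in the initial state,

$$
\big\|\langle\rho(t)\rangle-e^{-\sigma^2t}\rho_{\sf Bth}-(1-e^{-\sigma^2t})\rho_{\sf th}\big\|_1\to0. \tag{3}
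$$

When $N\sigma^2\to\infty$, however slowly, this covers the whole decay. In that case the mean of $m(t)^2$ over any $n\gg\sigma^{-2}$ consecutive steps also tends to zero, however late those steps are.

*(ii) Frozen regime.* If $N\sigma^2\to0$, then $\sup_{t\ge0}|1-m(t)|\to0$.

*(iii) Transition.* If $N\sigma^2\to\lambda\in(0,\infty)$ and $t/N\to\tau\in[0,\infty)$, then

$$
m(t)\to\mathcal M(\tau)=1-\int_0^\infty\min(\tau,s)\,\mathcal W(s)\,ds, \tag{4}
$$

$$
\mathcal W(\tau)=-\frac{2\lambda}{\tau^3}\int_{-i\infty}^{i\infty}\frac{db}{2\pi i}\,
\frac{e^{\tau b}\,\mathcal DF(a,b)}{b\,(b^2-a^2)}\bigg|_{a=\lambda\tau}. \tag{5}
$$

Here $\mathcal D=a\partial_a-b\partial_b$. In limit (a),

$$
F=(b^2-a^2)\Big(\frac{P\,\mathcal Df}{ab}\Big)^2f^{P-2},\qquad
f=\frac{b^2e^{-a/P}-a^2e^{-b/P}}{b^2-a^2}. \tag{6}
$$

In limit (b), $F$ takes its $P\to\infty$ value $\big(\frac{b-a}{b+a}\big)^3e^{-ab/(a+b)}$. The escaped probability is shared equally among the other sectors. For a bounded observable $O$ this means

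$$
\langle\mathrm{Tr}\,O\rho(t)\rangle=\mathcal M(\tau)\,\mathrm{Tr}\,O\rho_{\sf Bth}+[1-\mathcal M(\tau)]\,\mathrm{Tr}\,O\rho_{\sf th}+o(1), \tag{7}
$$

provided that either $O$ or $\rho(0)$ is a combination of the $\Pi_\alpha$.

Equation (3) extends the relaxation law of Ref. [5] from $t\ll M$ to $t\ll N$, from large qudits to all qudits, and from independent blocks to the circuit itself. For $\sigma^2\sim N^{-\gamma}$, statements (i) and (ii) prove the transition at $\gamma=1$ proposed there, with no logarithmic shift.

Statement (iii) is the main result. For finite $P$, Eq. (5) is a finite sum of residues at $b=\pm a$, so $\mathcal W$ is elementary between the times $\tau=0,1/P,\dots,1$ and beyond them. It has a Gaussian tail in $\tau$. Since $\mathcal M''=\mathcal W$, the law $e^{-\lambda\tau}$ fails at every finite $\lambda$.

The failure is most visible at large $\lambda$ and finite $P$. For each fixed $\tau\in(0,\infty]$,

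$$
\mathcal M(\tau)=\frac{2}{\lambda}\min(\tau,1)+o(\lambda^{-1}),\qquad\lambda\to\infty. \tag{8}
$$

The circuit almost thermalizes and then drifts back toward its initial sector until the Heisenberg time. It retains a memory of approximately $2/(N\sigma^2)$. This is the counterpart of the dynamical echo in a quantum dot [17], and of the ramp and plateau that eigenstate thermalization suggests for correlation functions [18]. Here both the shape and the coefficient are derived from the model.

In summary, the single parameter $N\sigma^2$ decides whether the circuit thermalizes, and Eqs. (4)–(6) describe the entire crossover. The results concern ensemble averages, and in (iii) the limit $N\to\infty$ is taken before $\tau\to\infty$. We have not treated coherences between sectors at the transition, or the spectral form factor of the circuit itself. Circuits with a hierarchy of couplings lack the unitary invariance used below and remain open.

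---

# Supplementary Material

## I. Schwinger–Dyson calculation of the relaxation away from the transition

We write $\mathrm{tr}=\mathrm{Tr}/N$ and use $\|\cdot\|_p$ for Schatten norms. An overline is the average over $V$. The symbols $O_P$ and $o_P$ denote bounds in probability over $A$ and $\Theta$. We work in the basis $A|j\rangle=e^{ih_j}|j\rangle$, with $h_j\in(-\pi,\pi]$, and set $p_{ij}(t)=\overline{|(U^t)_{ij}|^2}$.

The levels of each sector form a rotated copy of the spectrum of $W$, and any two rotation angles are independent and uniform. It follows that:

- the distribution of the levels is invariant under rigid rotations;
- their pair density is at most $(N/2\pi)^2$;
- the counts of different sectors in an arc are uncorrelated, and each has variance at most its mean.

### The return amplitude

We first show that if $\sigma^2t=O(1)$, $t=O(N)$, and $\sigma^2t^2=o(N)$, then

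$$
\frac1N\sum_j\Big\langle\big|(U^t)_{jj}-e^{-\sigma^2t/2+ith_j}\big|^2\Big\rangle\to0. \tag{S1}
$$

The method is that of Pastur and Vasilchuk [19]. Put $B_0=\mathrm{tr}B=e^{-\sigma^2/2}+O_P(\sigma N^{-1/2})$ and $C=B-B_0$, so that $\langle\mathrm{tr}|C|^n\rangle\lesssim\sigma^n$. Let $\delta_X$ be the variation $\delta_XB=[X,C]$. For a function $\chi(B)$ with $\delta_X\chi=\mathrm{Tr}(X\nabla\chi)$, Haar invariance and the Poincaré inequality on $SU(N)$ [20] give

$$
\overline{\delta_X\chi}=0,\qquad \mathrm{Var}_V\chi\lesssim N^{-1}\overline{\|\nabla\chi\|_2^2}. \tag{S2}
$$

For $\chi=(U^t)_{jj}$ we have $\|\nabla\chi\|_2\le\sum_{s<t}\big(\|CAU^s|j\rangle\|+\|C^\dagger U^{-s}|j\rangle\|\big)$. The variance, averaged over $j$, is thus $O(t^2\,\mathrm{tr}|C|^2/N)$, which vanishes. It remains to find the mean.

Define

$$
z=e^{-1/t},\quad \mathcal G=(1-zU)^{-1},\quad \mathcal H=zA\mathcal G=B^\dagger(\mathcal G-1),\quad g_n=\mathrm{tr}\,C^n\mathcal G,\quad \tilde g_n=\mathrm{tr}\,C^n\mathcal H .
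$$

Then $\delta_X\mathcal G=\mathcal G[X,C]\mathcal H$. Apply the first identity of (S2), with $X=|k\rangle\langle l|$, to $|l\rangle\langle k|\mathcal G$ and to $(C\mathcal G)_{kl}\chi$. Summing over $k,l$ gives

$$
\overline{g_0\big[(1-zB_0e^{ih_j})\mathcal G_{jj}-1\big]}=ze^{ih_j}\,\overline{g_1\mathcal G_{jj}}, \tag{S3}
$$

$$
\overline{(g_1+g_1\tilde g_1-g_2\tilde g_0)\chi}=-N^{-2}\,\overline{\mathrm{Tr}(C\mathcal G\nabla\chi)}. \tag{S4}
$$

Both hold for all $|z|<1$. Suppose first that $t$ is bounded. Since $\mathrm{tr}A^s\to0$ for $s\ge1$, asymptotic freeness gives $\mathrm{tr}\,U^s\to0$ and $\mathrm{tr}\,CU^s\to0$. The Taylor coefficients of (S3) then read $\overline{(U^s)_{jj}}=B_0e^{ih_j}\overline{(U^{s-1})_{jj}}+o_P(1)$, which proves (S1). We may therefore assume $t\to\infty$, and hence $\sigma\to0$.

Let $Y$ be a function of $B$ with $|Y|=|C|^n$. We have $\|\mathcal G\|\le2t$, and the average of $\mathcal G\mathcal G^\dagger$ over rotations $A\to e^{i\phi}A$ is $(1-z^2)^{-1}\le t$. Using $\|Y\mathcal G\|_4^4\le\mathrm{Tr}\,|Y|^4|\mathcal G|^4$, we obtain

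$$
\overline{\|Y\mathcal G\|_2^2}=O_P(N\sigma^{2n}t),\qquad \overline{\|Y\mathcal G\|_4^4}=O_P(N\sigma^{4n}t^3). \tag{S5}
$$

The same bounds hold with the factors reversed or with $\mathcal H$ in place of $\mathcal G$.

The gradient of $\mathrm{tr}\,Y\mathcal G$ is $([Y,\mathcal G]+[C,\mathcal HY\mathcal G])/N$. By Hölder's inequality its variance is $O_P\big(\sigma^{2n}(t+\sigma^2t^3)/N^2\big)$. As a function of $\phi$, its mean is the Cauchy transform of a measure of total variation at most $\mathrm{tr}|Y|$. By Kolmogorov's weak-type inequality, the mean exceeds $K\,\mathrm{tr}|Y|$ only on a fraction $O(1/K)$ of angles. Hence $g_n$ and $\tilde g_n$ have means $O_P(\sigma^n)$ and standard deviations $o_P(\sigma^n)$.

Equation (S4) with $\chi=1$ now gives $\overline{g_1}=O_P(\sigma^2)$, so that $\overline{|g_1\tilde g_1|}=o_P(\sigma^2)$. For $\chi=\mathcal G_{jj}$, its right side is at most

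$$
N^{-2}\overline{\|\mathcal G[C\mathcal G,C]\mathcal H\|_1}=O_P(\sigma^2t^2/N)=o_P(1).
$$

Thus $\overline{g_1\mathcal G_{jj}}=\overline{g_2}\;\overline{\tilde g_0}\;\overline{\mathcal G_{jj}}+o_P(1)$. We insert this in (S3) and use $\mathrm{Re}\,g_0\ge1/2$. For each fixed $\Lambda$, uniformly in $|h_j|\le\Lambda/t$,

$$
(1-\omega e^{ih_j})\overline{\mathcal G_{jj}}=1+o_P(1),\qquad
\omega=z\big(B_0+\overline{g_2}\;\overline{\tilde g_0}/\overline{g_0}\big). \tag{S6}
$$

We claim that $\omega=zB_0+o_P(1/t)$. This is immediate if $\sigma^2t\to0$, so by passing to subsequences we may assume $t=o(N)$.

Put $w=t(1-\omega)=O_P(1)$. The spectral theorem gives $\mathrm{Re}(1/\overline{\mathcal G_{jj}})\ge1-z$, so $\mathrm{Re}\,w\ge1-o_P(1)$. The numbers $\nu_j=\mathrm{Re}(2\overline{\mathcal G_{jj}}-1)$ are nonnegative, and the levels are equidistributed on the scale $1/t$. Therefore

$$
\mathrm{Re}(2\overline{g_0}-1)\ge\frac1N\sum_{|h_j|\le\Lambda/t}\nu_j=\frac1\pi\int_{-\Lambda}^{\Lambda}\mathrm{Re}\frac{ds}{w-is}+o_P(1).
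$$

The integral term tends to 1 as $\Lambda\to\infty$. The left side is nonnegative with $\phi$-average exactly 1, so it converges to 1 in $L^1$. Kolmogorov's inequality then gives $\overline{g_0}-1=o_P(1)$. Hence $\overline{\tilde g_0}=B_0^*(\overline{g_0}-1)+O_P(\sigma)=o_P(1)$, which proves the claim.

By (S6), $\nu_j$ agrees up to $o_P(t)$, for $|h_j|\le\Lambda/t$, with the Poisson kernel

$$
\nu_j^0=\mathrm{Re}\,\frac{1+ze^{-\sigma^2/2+ih_j}}{1-ze^{-\sigma^2/2+ih_j}}.
$$

Both are nonnegative, are $O(t)$, and have $\phi$-average 1. Moreover, $\nu^0$ has mass $O(1/\Lambda)$ outside this range. It follows that $N^{-1}\sum_j\langle|\nu_j-\nu^0_j|\rangle\to0$. The $t$-th Fourier coefficient of $\nu_j$ in $\phi$ is $e^{-1}\overline{(U^t)_{jj}}$, and (S1) follows.

### Equidistribution among sectors

Let $t=o(N)$, and cut the circle into equal arcs of length between $\varepsilon/2t$ and $\varepsilon/t$. Take $i,i'\neq j$ in the same arc. Since the distribution of $B$ is permutation invariant, exchanging $h_i$ and $h_{i'}$ turns $p_{ij}$ into $p_{i'j}$. Telescoping the change in $U^t|j\rangle$ gives

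$$
\big(\sqrt{p_{ij}}-\sqrt{p_{i'j}}\big)^2\le\varepsilon^2(\tilde p_{ij}+\tilde p_{i'j}),\qquad \tilde p=\frac1t\sum_{s<t}p(s).
$$

Both $p$ and $\tilde p$ are doubly stochastic. Replacing $p_{ij}$, for $i\ne j$, by its arc average therefore changes each column by $O(\varepsilon)$ in $\ell^1$.

The mean number of levels per arc diverges. By the variance bound, all but $o(N)$ levels lie in arcs where every sector has a share $1/P+o(1)$. Double stochasticity bounds the probability entering the other arcs by $o(1)$. Letting $\varepsilon\to0$ and writing $p_0=N^{-1}\sum_j\langle p_{jj}\rangle$, we find

$$
T_\alpha=p_0\delta_{\alpha0}+(1-p_0)/P+o(1). \tag{S7}
$$

The error remains $o(1)$ when summed over $\alpha$. This is clear in limit (a). In limit (b), apply the same argument to the coarser sectors labelled by a single qudit. Transitions $i\ne j$ that leave this qudit unchanged then have vanishing weight. By symmetry, $T_\alpha$ is constant on the remaining $\alpha$, which have no zero component.

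Let $\mathsf D$ be the diagonal part of $U^t$. Invariance of $B$ under diagonal conjugations gives

$$
\overline{\rho(t)}=\overline{\mathsf D\rho(0)\mathsf D^\dagger}+\sum_{i\ne j}p_{ij}\,\rho_{jj}(0)\,|i\rangle\langle i|.
$$

The coefficients of this map do not depend on the Haar eigenvectors of $W$, over which we now average. By (S1) and the Cauchy–Schwarz inequality, the first term becomes

$$
e^{-\sigma^2t}\langle A^t\rho(0)A^{-t}\rangle+o(1)=e^{-\sigma^2t}\rho_{\sf Bth}+o(1)
$$

in trace norm. For $i$ in sector $\alpha$ and $j$ in sector $\alpha'$, the operator $\rho_{jj}(0)|i\rangle\langle i|$ becomes $\Pi_\alpha\mathrm{Tr}[\Pi_{\alpha'}\rho(0)]/M^2$, with relative trace-norm error $O(1/M)$. Together with (S7), this proves Eq. (3).

For later times, note that $m(t)$ is the normalized autocorrelation of $\Pi_\alpha-1/P$. Hence $m^2$ is a positive definite sequence. Its sum against a Fejér weight is largest when the weight is centered at zero, so

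$$
\sum_{|t-t_0|\le n/2}m(t)^2\le2\sum_{|t|<n}m(t)^2\quad\text{for every }t_0.
$$

For $n=\lceil K/\sigma^2\rceil$ and $N\sigma^2\to\infty$, Eq. (3) bounds the right side by $O(n/K)+o(n)$. Longer windows are covered by these, and $K\to\infty$ completes (i).

### The frozen regime

If $N\sigma^2\to0$, Eq. (S1) gives $\langle\mathrm{tr}A^{-t}U^t\rangle\to1$ uniformly for $t\le\tau N$, for every $\tau$. Let $\psi^\mu$ and $\vartheta_\mu$ be the eigenvectors and eigenphases of $U$. This trace is the characteristic function of $\vartheta_\mu-h_j$ under the weight $|\psi^\mu_j|^2/N$. Almost all of the weight therefore lies at circular distance less than $\varepsilon/N$, for every $\varepsilon>0$.

Only a fraction $O(\varepsilon)$ of the $h_j$ have a neighbor within $2\varepsilon/N$. Hence $N^{-1}\sum_\mu\langle\max_j|\psi_j^\mu|^2\rangle\to1$, and so $N^{-1}\sum_{\mu,j}\langle|\psi_j^\mu|^4\rangle\to1$. Since $|(U^t)_{jj}|\ge2\sum_\mu|\psi_j^\mu|^4-1$ for all $t$, statement (ii) follows.

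## II. Reduction of the critical circuit to a Gaussian Hamiltonian

From here on $\lambda$ stands for $N\sigma^2$, which has a finite positive limit. Define

$$
H=\mathrm{diag}(E_i)+G,\qquad E_i=Nh_i,\qquad \overline{G_{ij}G_{kl}}=\lambda\,\delta_{il}\delta_{jk}, \tag{S8}
$$

where $G$ is Hermitian and Gaussian. We show that $U^t$ and $e^{itH/N}$ give the same $T_\alpha$, up to $o(1)$, for $t=O(N)$.

Choose $j$ uniformly at random and measure energies from $h_j$. Let $R=N^\varepsilon$ with $\varepsilon$ small. Split the levels into a near set $\mathsf n=\{|E_i|\le R^8\}$ and a far set $\mathsf f$. With probability $1-o(1)$, the near set avoids the point where the circle was cut.

Write $X\prec Y$ if $|X|\le(\log N)^cY$ with probability $1-o(1)$, for some $c$. The pair-density bound and Markov's inequality at dyadic scales give $\#\{|E_i|\le r\}\prec r$, simultaneously for all $r\ge1$.

We treat both models through the matrix $d+J$, with $d$ diagonal. For $H$, set $d_i=E_i+iR$ and $J=G$. For the circuit we use the tangent map of Ref. [21]:

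$$
d_i=2N\tan\frac{E_i+iR}{2N},\qquad J=2NV^\dagger\tan(\theta/2)V,\qquad \Theta=e^{i\theta}.
$$

Phases with $|\theta_k|>1$ have exponentially small probability and may be set to zero. In both models $|d_i|\gtrsim|E_i|+R$ and $|\mathrm{Im}\,d_i^{-1}|\lesssim R/E_i^2$. Hence

$$
\sum|d_i|^{-1}\prec1,\quad \sum|d_i|^{-2}\prec R^{-1},\quad \sum_{\mathsf f}|d_i|^{-2}\prec R^{-8},\quad \sum_{\mathsf f}|\mathrm{Im}\,d_i^{-1}|\prec R^{-7}.
$$

In both models $J$ is unitarily invariant, with $\langle|J_{ik}|^4\rangle\lesssim1$ and $\langle\mathrm{Tr}J^4\rangle\lesssim N^3$. Therefore $\langle J_{ik}J_{kl}J_{ln}J_{ni}\rangle=O(1/N)$ for distinct indices. Put $S=d^{-1/2}Jd^{-1/2}$. Expanding $\|S\|_4^4$ and separating the terms with a repeated index gives

$$
\|S\|\prec R^{-1/4},\qquad\|S_{\mathsf{ff}}\|\prec R^{-2}.
$$

Consider $\mathcal R=iR(d+J)^{-1}=iR\,d^{-1/2}(1+S)^{-1}d^{-1/2}$. It satisfies $\mathcal R|j\rangle=|j\rangle+o(1)$, and its blocks involving $\mathsf f$ are $O(R^{-7/2})$. By the Schur complement formula, the near block of $(1+S)^{-1}$ equals

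$$
\big[1+d_{\mathsf n}^{-1/2}(J_{\mathsf{nn}}-\Sigma)d_{\mathsf n}^{-1/2}\big]^{-1},\qquad \Sigma=J_{\mathsf{nf}}d_{\mathsf f}^{-1}J_{\mathsf{fn}},
$$

up to an error $\prec R^{-2}$.

By the same moment bounds, the off-diagonal entries of $\Sigma$ have mean square $\prec R^{-8}$ at fixed levels. So does $\Sigma_{ii}-\Sigma_{jj}$, which by unitary invariance is distributed as $\Sigma_{ij}+\Sigma_{ji}$. Also $\mathrm{Im}\,\Sigma_{jj}\prec R^{-7}$. With $\varsigma=\mathrm{Re}\,\Sigma_{jj}\prec1$, we get $\|d_{\mathsf n}^{-1/2}(\Sigma-\varsigma)d_{\mathsf n}^{-1/2}\|_2\prec R^{-4}$. Thus

$$
\|\mathcal R-\mathcal R'\|\prec R^{-2},\qquad \mathcal R'=iR(H'+iR)^{-1}\oplus0,\qquad H'=\mathrm{diag}(E_i)_{\mathsf n}+J_{\mathsf{nn}}-\varsigma. \tag{S9}
$$

For the Hamiltonian, Duhamel's formula gives $\|\mathcal R(e^{i\tau H}-e^{i\tau H'})\mathcal R'\|\le\tau R\|\mathcal R-\mathcal R'\|\to0$. Both resolvents nearly fix $|j\rangle$, and each commutes with its own evolution. Hence $e^{i\tau H}|j\rangle=e^{i\tau H'}|j\rangle+o(1)$.

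For the circuit, take $z=e^{-R/N}$ and $J_\pm=1\pm iJ/2N$. Direct multiplication gives

$$
(1-zU)^{-1}=iNJ_+(d+J)^{-1}J_-+J_-/2.
$$

Since $\|J\|\prec N^{1/2}$, Eq. (S9) also holds for $\mathcal R_U=(R/N)(1-zU)^{-1}$ and $\mathcal R_{U'}$, where $U'=e^{iH'/N}\oplus(-1)$. Telescoping gives $\|\mathcal R_U(U^t-U'^t)\mathcal R_{U'}\|\lesssim(tR/N)\|\mathcal R_U-\mathcal R_{U'}\|$. As before, $U^t|j\rangle=e^{itH'/N}|j\rangle+o(1)$.

It remains to compare the two near blocks. Replacing $2\tan(\theta/2)$ by $\theta$ changes the entries of $J$ by $O(1/N)$ in $L^2$. Given $V$, the block is then Gaussian. Its covariance has mean

$$
\frac{N\lambda}{N+1}(\delta_{il}\delta_{i'k}+\delta_{ii'}\delta_{kl})\quad\text{for the pair }J_{ii'},\,J_{kl},
$$

and fluctuates by $O(N^{-1/2})$, by the Poincaré inequality. This mean describes a GUE block plus an independent scalar.

Two centered Gaussian vectors can be coupled with mean squared distance at most the trace norm of the difference of their covariances. Here that is $O(|\mathsf n|^3N^{-1/2})=o(1)$ for $\varepsilon<1/48$. Real scalars affect only a phase, so the reduction is complete.

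In limit (b) we can also simplify the levels. Condition on all gates except one $\Phi_l$. The spectrum then consists of $q$ independently rotated copies of a set of $N/q$ points. By the pair-density bound, the near set contains two points of one copy with probability $O(R^{16}/q)$.

For $\varepsilon<1/(16L)$, the other near levels are therefore within $o(1)$ of a Poisson process in total variation. Each of them differs from $j$ in every component of its sector label. We may thus use $N$ independent uniform levels and count every transition $j\to i\ne j$ as an escape. By symmetry, the escaped probability is equidistributed.

## III. Ward identity calculation of the transition probabilities

This section holds at finite $N$, for any distinct $E_i$ in (S8). An overline now averages over $G$. Let

$$
\mathcal U=e^{i\tau H},\qquad p_{ij}=\overline{|\mathcal U_{ij}|^2}\ \ (i\ne j),\qquad K=\overline{|\mathrm{Tr}\,\mathcal U|^2},\qquad \partial_i=\partial/\partial E_i.
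$$

The density of $H$ is an invariant function times $\exp(\sum_iE_iH_{ii}/\lambda)$. The variation $\delta H=[\,|k\rangle\langle i|,H]$ therefore gives

$$
(E_i-E_k)\,\overline{H_{ik}\chi}=\lambda\,\overline{\delta\chi}. \tag{S10}
$$

The equation of motion is $\dot p_{ij}=-2\sum_{k\ne i}\mathrm{Im}\,\overline{H_{ik}\mathcal U_{kj}\mathcal U_{ij}^*}$. For $\chi=\mathcal U_{kj}\mathcal U^*_{ij}$ we have

$$
\delta\chi=|\mathcal U_{ij}|^2-|\mathcal U_{kj}|^2+\delta_{jk}\,\mathcal U_{jj}\mathcal U_{ii}^*.
$$

Only $k=j$ contributes an imaginary part. This gives the first identity, an exact form of the golden rule:

$$
\dot p_{ij}=\frac{2\lambda}{E_i-E_j}\,\mathrm{Im}\,\overline{\mathcal U_{ii}\mathcal U_{jj}^*}. \tag{S11}
$$

Next let $\Psi=i\tau(\mathcal U\,\mathrm{Tr}\,\mathcal U^\dagger-\mathcal U^\dagger\mathrm{Tr}\,\mathcal U)$ be the matrix gradient of $|\mathrm{Tr}\,\mathcal U|^2$. Then $(H\Psi)_{jj}=2\tau\,\mathrm{Re}(\dot{\mathcal U}_{jj}\mathrm{Tr}\,\mathcal U^\dagger)$. Since $i\tau\,\mathcal U_{jj}=\partial_j\mathrm{Tr}\,\mathcal U$, the derivative $\partial_i\dot{\mathcal U}_{jj}$ is symmetric in $i,j$. It follows that

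$$
\partial_i(H\Psi)_{jj}-\partial_j(H\Psi)_{ii}=-2\tau^2\,\partial_\tau\,\mathrm{Im}(\mathcal U_{ii}\mathcal U_{jj}^*).
$$

We average $(H\Psi)_{jj}=\sum_kH_{jk}\Psi_{kj}$ using (S10) for $k\neq j$ and Gaussian integration by parts for $k=j$:

$$
\overline{(H\Psi)_{jj}}=(E_j\partial_j+\lambda\mathcal L_j)K,\qquad \mathcal L_j=\partial_j^2+\sum_{k\ne j}\frac{\partial_j-\partial_k}{E_j-E_k}.
$$

Combining these relations with (S11) gives the second identity,

$$
\ddot p_{ij}=-\frac{\lambda}{\tau^2}\,\mathcal O_{ij}K,\qquad
\mathcal O_{ij}=-\partial_i\partial_j+\lambda\,\frac{\partial_i\mathcal L_j-\partial_j\mathcal L_i}{E_i-E_j}. \tag{S12}
$$

The form factor $K$ was found by Brézin and Hikami [22]. With $x=i\lambda\tau$, unit vectors $e_k$, and the Vandermonde determinant $\Delta$, it is

$$
K=N+\sum_{k\ne l}e^{i\tau(E_k-E_l)-\lambda\tau^2}\frac{\Delta(E+xe_k-xe_l)}{\Delta(E)}.
$$

Introduce variables $s=(u_1,u_2,v_1,v_2)$ with signs $\epsilon=(-,-,+,+)$, and define

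$$
Z=\prod_{k,\mu}(s_\mu-E_k)^{\epsilon_\mu},\qquad \Gamma=e^{\sum_\mu\epsilon_\mu s_\mu^2/2\lambda},\qquad \beta^2=\prod_{\mu<\nu}(s_\mu-s_\nu)^{2\epsilon_\mu\epsilon_\nu}.
$$

On the hyperplane $\sum\epsilon_\mu s_\mu=0$ we write $v_1=u_1+x$, $v_2=u_1+y$, and $u_2=u_1+x+y$. There $\Gamma=e^{-xy/\lambda}$, and we choose $\beta=y^{-2}-x^{-2}$. Taking residues at $u_1=E_k$ and $u_2=E_l$ verifies

$$
K=N+\oint\!\!\oint\frac{du_1du_2}{(2\pi i)^2}\,\beta\,\Gamma Z. \tag{S13}
$$

The contours enclose the levels and lie within $|\mathrm{Im}\,u|<\lambda\tau/3$, so $y\ne0$. The terms $k=l$ vanish because $\beta=0$ at $u_1=u_2$.

To apply $\mathcal O_{ij}$, set $r_{\mu i}=(s_\mu-E_i)^{-1}$ and $\varrho_i=\sum_\mu\epsilon_\mu r_{\mu i}$. Then $\partial_iZ=-\varrho_iZ$, and partial fractions give

$$
\mathcal L_jZ=\varrho_j^2Z-\sum_\mu r_{\mu j}\partial_{s_\mu}Z=-\beta^{-2}\sum_\mu\partial_{s_\mu}(\beta^2r_{\mu j}Z).
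$$

Define the vector field

$$
\xi_\mu=\frac{\varrho_ir_{\mu j}-\varrho_jr_{\mu i}}{E_i-E_j}
=\sum_{\nu\ne\mu}\epsilon_\nu\frac{(r_{\mu i}-r_{\nu i})(r_{\mu j}-r_{\nu j})}{s_\mu-s_\nu}. \tag{S14}
$$

It obeys $\sum\epsilon_\mu\xi_\mu=0$, so it is tangent to the hyperplane. It also obeys $\sum\epsilon_\mu s_\mu\xi_\mu=-\varrho_i\varrho_j$. Consequently $\mathcal O_{ij}Z=\lambda(\beta^2\Gamma)^{-1}\mathrm{div}(\beta^2\Gamma Z\xi)$, and

$$
\ddot p_{ij}=-\frac{\lambda^2}{\tau^2}\oint\!\!\oint\frac{du_1du_2}{(2\pi i)^2}\,\frac{\mathrm{div}(\beta^2\Gamma Z\xi)}{\beta}. \tag{S15}
$$

## IV. Calculation of the critical relaxation function

Consider limit (a). We sum (S15) over $i$ and $j$ in two different sectors and average over the levels. This replaces $Z\xi$ by $\Xi=\langle\sum_{ij}Z\xi\rangle$.

*Passing to the limit.* We integrate against a smooth function of $\tau$ with compact support in $(0,\infty)$. The contours are rectangles at a small fixed distance from $[-\pi N,\pi N]$.

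Since $x$ is imaginary, $|Z|\le e^{c\mathcal S}$ with $\mathcal S=\sum_{\mu,k}|r_{\mu k}|^2$. By (S14), $\sum_{ij}|\xi|\lesssim(1+|y|)\mathcal S^2$. For $\varphi\ge0$, Hölder's inequality over sectors and Hadamard's inequality for the CUE correlation functions give

$$
\big\langle e^{\sum_k\varphi(E_k)}\big\rangle\le\exp\Big[\frac1{2\pi P}\int(e^{P\varphi}-1)\,dE\Big].
$$

Thus $\mathcal S$ has uniformly bounded exponential moments. Derivatives of $\ln Z$ along the hyperplane are combinations of the sums $\sum_k(r_{\mu k}-r_{\nu k})$, whose $L^p$ norms are $O(\log(2+|y|))$.

The integrand is therefore $e^{i\tau(u_1-u_2)}$ times an amplitude which, like each of its $\tau$-derivatives, is $O((1+|y|)^3)$ uniformly in $N$. Five integrations by parts in $\tau$ make it $O((1+|y|)^{-2})$. After division by $N$, the short sides of the rectangles drop out. Dominated convergence applies at fixed $y$ and fixed $\mathrm{Re}\,u_1/N$.

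*The local average.* Near a given energy, the sectors sample the spectrum of $W$ at $P$ distinct angles. The CUE kernel between distinct angles is $O(1)$, while on the diagonal it is of order $M$. The sectors therefore converge to independent sine processes of density $1/(2\pi P)$, as in Ref. [23].

Each level contributes a factor $1+xy/[(u_1-E)(u_2-E)]$ to $Z$. All products and sums converge absolutely, and they are uniformly integrable by the bounds above. We may thus evaluate $\Xi$ in the limiting process.

Put $x=ia$ and $y=ib$. The ratio formula for the sine process [24] states that the factor of $Z$ from one sector has average

- $1$, if $u_1$ and $u_2$ lie on the same side of the real axis;
- $f(a,b)$ of Eq. (6), if $\mathrm{Im}\,u_1<0<\mathrm{Im}\,u_2$;
- $f(-a,-b)$, if $\mathrm{Im}\,u_2<0<\mathrm{Im}\,u_1$.

Inserting $\sum_i(r_{\mu i}-r_{\nu i})$ into this average is the same as applying $\epsilon_\mu\partial_{s_\mu}-\epsilon_\nu\partial_{s_\nu}$ to it. Hence $\Xi=0$ in the first case. In the other two, $\Xi$ depends only on $x$ and $y$.

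The six pairs $\mu,\nu$ in (S14) give the derivatives $\pm\partial_x$, $\pm\partial_y$, and $\partial_\pm=\partial_x\pm\partial_y$. With subscripts denoting derivatives, the $(x,y)$ part of $\Xi$ is

$$
f^{P-2}\Big[\frac{2f_x^2}{y}\partial_x+\frac{2f_y^2}{x}\partial_y+\frac{f_-^2}{x-y}\partial_--\frac{f_+^2}{x+y}\partial_+\Big]
=\frac{2(\mathcal Df)^2f^{P-2}}{xy(x^2-y^2)}\,\mathcal D. \tag{S16}
$$

The field $\mathcal D=x\partial_x-y\partial_y$ is divergence free and annihilates $xy$. Therefore

$$
\frac{\mathrm{div}(\beta^2\Gamma\,\Xi)}{\beta}=-\frac{2e^{\tau b}}{P^2ab}\,\frac{\mathcal DF}{b^2-a^2}, \tag{S17}
$$

with $F(-a,-b)$ in place of $F(a,b)$ in the third case.

In the third case the $b$ contour lies to the left of $-a$. Closing it to the left gives zero.

In the second case $-a<\mathrm{Re}\,b<0$, and the measure $N^{-1}du_1du_2/(2\pi i)^2$ integrates to $db/2\pi i$, directed upward. Since $F(a,0)=-1$, there is no pole at $b=0$, and we may move the contour to the imaginary axis. The integrand there is $O(|b|^{-3})$.

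Because $N^{-1}\sum_{ij}\langle p_{ij}\rangle=T_\alpha/P$, we conclude that $\ddot T_\alpha\to-\mathcal W/P$ for each $\alpha\ne0$, as distributions on $\tau>0$.

In limit (b) we sum over all $i\ne j$ for independent uniform levels, which obey the same moment bounds. The local process is Poisson. In the second case $\langle Z\rangle=e^{\ell}$, where

$$
\ell=\frac1{2\pi}\int\frac{xy\,dE}{(u_1-E)(u_2-E)}=-\frac{ab}{a+b}.
$$

The Campbell–Mecke formula gives (S16) with $(\mathcal D\ell)^2e^\ell$ in place of $(\mathcal Df)^2f^{P-2}$. This yields $\ddot m\to\mathcal W$ with the stated $P=\infty$ form of $F$.

*Integration constants.* The triangle inequality in the Hilbert–Schmidt norm gives, for the circuit,

$$
\big|\sqrt{T_\alpha(t+s)}-\sqrt{T_\alpha(t)}\big|\le\sqrt{2[1-T_0(s)]}.
$$

By (S1), the right side vanishes whenever $s=o(N)$. The functions $T_\alpha$ are thus asymptotically equicontinuous in $\tau$.

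Every subsequential limit of $m$ is continuous and bounded, equals 1 at $\tau=0$, and has second derivative $\mathcal W$. We show below that $\mathcal W$ is bounded near zero and has a Gaussian tail. Boundedness of the limit forces its slope to vanish at infinity, which determines it uniquely as Eq. (4). In limit (a) the same argument gives $T_\alpha\to(1-\mathcal M)/P$ for $\alpha\ne0$. This proves (iii).

## V. Limits of the relaxation function

For $\tau>1$, and for every $\tau$ when $P=\infty$, the contour in Eq. (5) can be closed around $b=-a$. The circle $|a+b|=a/2$ gives $|\mathcal W|\le e^{-\lambda\tau^2/2+O(\tau)}$ at large $\tau$. For $P=\infty$, the circle $|a+b|=1/\tau$ shows that $\mathcal W$ is bounded near zero.

For finite $P$, expand $F=\sum_{k=0}^Pe^{-a+k(a-b)/P}F_k$. The $F_k$ are rational with poles only at $b=\pm a$, and they vanish at $b=0$ for $k<P$. The two extreme terms are

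$$
F_0=\frac{\big(1-\frac{4Pa}{b^2-a^2}\big)^2}{(1-a^2/b^2)^{P-1}},\qquad
F_P=-\frac{\big(1+\frac{4Pb}{b^2-a^2}\big)^2}{(1-b^2/a^2)^{P-1}}.
$$

For $\tau<1/P$, move the contour to the right of $b=a$, where the full integrand is regular. The terms $k\ge1$ vanish on closing to the right. The term $k=0$ is fixed by its Laurent series at infinity:

$$
\mathcal W=\lambda^2e^{-a}\Big[1+2\sum_{n\ge1}\frac{c_n\tau^{2n}}{(2n+2)!}\Big],\qquad c_1=Pa^2-(12P-4)a+24P. \tag{S18}
$$

Cauchy's estimate gives $|c_n|\le[c(1+a)]^{2n}$. Hence $\mathcal W$ is bounded near zero, and for small fixed $\tau_0$,

$$
\int_0^{\tau_0}s\,\mathcal W(s)\,ds=1+O(\lambda^{-2}),\qquad\lambda\to\infty.
$$

For $\tau\ge\tau_0$, the residue of term $k$ carries the factor $e^{-a(1-k/P)-a|\tau-k/P|}$. All terms with $k<P$ are therefore exponentially small in $\lambda$. Setting $b=ia\zeta$ in the remaining term gives

$$
\mathcal W\simeq-\frac{2}{\tau^4}\int\frac{d\zeta}{2\pi}\,\frac{e^{i\zeta a(\tau-1)}}{(1+\zeta^2)^{P}}.
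$$

The corrections are $O(1/a)$ times a polynomial in $a|\tau-1|$ times $e^{-a|\tau-1|}$. The integral is a probability density in the variable $a(\tau-1)$, so $\lambda\mathcal W\to-2\delta(\tau-1)$ on $[\tau_0,\infty)$. Inserting both ranges into Eq. (4) proves Eq. (8).

Two consistency checks use information that did not enter the derivation. First, the golden rule requires $\mathcal M'(0)=-\lambda$, that is, $\int\mathcal W=\lambda$. At large $\lambda$, Eq. (S18) contributes $\lambda+2/\lambda$ and the peak at $\tau=1$ contributes $-2/\lambda$, as required.

Second, at small $\lambda$ the leading term is $F\simeq[(b-a)/(b+a)]^3$. This gives

$$
\mathcal W\simeq\lambda^2(4\tau-2\lambda\tau^3)e^{-\lambda\tau^2},\qquad 1-\mathcal M(\infty)\simeq\frac{\sqrt{\pi\lambda}}4 .
$$

The same value follows from isolated two-level resonances, which transfer the probability $\int\frac{dE}{2\pi}\,\overline{2|G_{12}|^2/(E^2+4|G_{12}|^2)}$.
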